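\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the Caffarelli contraction theorem for triangular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $\R^n$ whose potentials have Hessians between $\Id$ and $\kappa\cdot\Id$. By a theorem of L.~Caffarelli, the optimal transportation of $\mu$ onto $\nu$ has a Lipschitz constant independent of $n$. We find what remains of this theorem for the Knothe--Rosenblatt mapping and, more generally, for the conditional optimal transportation $T$ with $m$ blocks of variables. Set $K=\frac{\kappa+1}{2\sqrt\kappa}$. We prove that $T$ is Lipschitz in all variables, the conditioning ones included, with a constant independent of the sizes of the blocks. For one-dimensional blocks the worst Lipschitz constant is exactly of order $K^m$. Nevertheless, the estimate
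$$
\|\partial_h T\|_{L^p(\mu)}\le C(p,\kappa)\,|h|,\qquad p<\frac{2K}{K-1},
$$
holds for any number of blocks of any size. This exponent is optimal up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the global regularity of mappings
\begin{equation}\label{map}
T(x)=\bigl(T_1(x_1),\,T_2(x_1,x_2),\dots,T_m(x_1,\dots,x_m)\bigr),\qquad x_k\in\R^{d_k},
\end{equation}
which push forward a probability measure $\mu=e^{-V}dx$ on $\R^n$, $n=d_1+\dots+d_m$, onto a probability measure $\nu=e^{-W}dx$. Here every $x_k\mapsto T_k$ is the optimal (Brenier) mapping between the corresponding conditional measures. For $m=1$ this is the usual optimal transportation. For $d_1=\dots=d_m=1$ it is the triangular mapping of Knothe and Rosenblatt (see \cite{Kn}, \cite{Ro}, \cite{BKM}). The intermediate case is used in quantile regression \cite{CCG} and in conditional sampling \cite{BBH}.

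If $m=1$, $D^2V\le\Id$ and $D^2W\ge\Id$, then $T$ is a contraction by the theorem of Caffarelli \cite{Caf00}. For $m>1$ this theorem controls only the diagonal blocks of $DT$, and two questions arise.

The first one is whether $T_k$ is regular in the conditioning variables $x_1,\dots,x_{k-1}$. If $d_k>1$, this is a stability problem for the Monge--Amp\`ere equation, and it is listed as open in the recent survey of Baptista, Bloem-Reddy and Hosseini \cite{BBH}. Stability results for densities on bounded convex domains can be found in \cite{GSS} and \cite{CDK}. The second question is whether any estimate survives when $m\to\infty$. We answer both questions for measures satisfying
\begin{equation}\label{class}
\Id\le D^2V\le\kappa\cdot\Id,\qquad \Id\le D^2W\le\kappa\cdot\Id .
\end{equation}
We do not treat the first question outside this class.

Let us recall what is known. Suppose that $\mu=\gamma$ is the standard Gaussian measure and $D^2W\ge\Id$. Then the triangular mapping satisfies
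\begin{equation}\label{L2}
\int|\partial_{x_j}T|^2\,d\gamma\le1,
\end{equation}
see Kolesnikov \cite{Kol-Sob} and Kolesnikov--R\"ockner \cite{KR}. The latter paper also contains $L^p$-bounds for the individual entries of $D(T^{-1})$ and points out the lack of operator norm estimates. Jekel \cite{Je} constructed, under two-sided bounds on the Hessian, block triangular mappings with Lipschitz constants depending only on these bounds and on $m$. His mappings are built from a diffusion semigroup and are not optimal in the diagonal variables. In continuous time, Mikulincer and Shenfeld \cite{MS} found a log-concave density on the Wiener space for which the causal optimal transportation is not a Cameron--Martin contraction with any constant.

All our results are expressed in terms of the Kantorovich constant
$$
K=\frac{\kappa+1}{2\sqrt\kappa},\qquad\kappa>1 .
$$
We prove that under (\ref{class}) the mapping $T$ is Lipschitz with a constant which depends on $\kappa$ and $m$, but not on $d_1,\dots,d_m$ (Theorem \ref{lip}). In particular, for $\mu=\gamma$ and one-dimensional blocks
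\begin{equation}\label{lip-intro}
|T(x+h)-T(x)|\le\sum_{k=1}^{n}K^{n-k}|h_k| .
\end{equation}
Every coefficient in (\ref{lip-intro}) is optimal (Theorem \ref{sharp}). Thus the contraction theorem fails exponentially for triangular mappings, however close $\kappa$ is to $1$.

Our main positive result is the following substitute for it (Theorem \ref{sob}):
\begin{equation}\label{sob-intro}
\int|\partial_hT|^p\,d\mu\le C(p,\kappa)\,|h|^p\qquad\mbox{for all }\ p<\frac{2K}{K-1}.
\end{equation}
The constant depends neither on the number of blocks nor on their sizes. To our knowledge, no such estimate was known for any $p>2$. Conversely, (\ref{sob-intro}) is false for $p>C_0K/(K-1)$, where $C_0$ is universal (Theorem \ref{example}). So the critical exponent is always finite and larger than $2$, and it is of order $(\kappa-1)^{-2}$ as $\kappa\to1$. We do not determine its exact value. The picture resembles the higher integrability theorems of Meyers \cite{Me} and Astala \cite{As}, which we do not use.

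The Lipschitz estimate comes from a maximum principle for a function of two points. The proof of (\ref{sob-intro}) starts from two ideas of \cite{Kol-Sob} and \cite{KR}: one compares $T$ with its translate, and one transfers the divergence operator by the triangular change of variables. For a triangular vector field the resulting identity contains only the diagonal blocks of the derivatives. The new step is the choice of the test field. We multiply the $k$-th block of $\partial_hT$ by a power of the length of the first $k$ blocks. Such a field is still triangular, and its angle with $\partial_hT$ stays away from $\pi/2$ uniformly in $m$. Weights of this kind are familiar from Hardy's inequality and from martingale inequalities such as Stein's \cite{St}.

Section 2 contains definitions and auxiliary facts. The Lipschitz and Sobolev estimates are proved in Sections 3 and 4. In Section 5 we construct the examples showing their sharpness, and in Section 6 we pass to $\R^\infty$.

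{\bf Notations:} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. For $x=(x_1,\dots,x_m)$ we set $x_{<k}=(x_1,\dots,x_{k-1})$ and $x_{\le k}=(x_1,\dots,x_k)$. The derivative in the block $x_k$ is denoted by $D_k$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Finally,
$$
c_\kappa=\frac{\kappa-1}{2\sqrt\kappa},\qquad\mbox{so that}\quad K^2=1+c_\kappa^2 .
$$

\section{Block triangular mappings}

\begin{definition}
Let $\kappa\ge1$. A probability measure $e^{-W}dx$ on a Euclidean space belongs to the class $\M_\kappa$ if $W\in C^2$ and $\Id\le D^2W\le\kappa\cdot\Id$.
\end{definition}

This class is preserved by conditioning on some of the coordinates. It is also preserved by coordinate projections. Indeed, the function $\overline W(y)=-\log\int e^{-W(y,z)}dz$ is $C^2$ by dominated convergence, and $\overline W-|y|^2/2$ is convex by Pr\'ekopa's theorem. The upper bound follows from the formula
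$D^2\overline W=\E(D_y^2W\,|\,y)-\mathrm{Cov}(\nabla_yW\,|\,y)$.

We use the following facts about optimal transportation. For existence and uniqueness see \cite{Br}, for smoothness see \cite{Caf92} and \cite{CEF}. The bounds on $DB$ are the contraction theorem (\cite{Caf00}, \cite{Kol-contr}) applied to $B$ and to $B^{-1}$.

\begin{theorem}\label{caff}
Let $\mu=e^{-V}dx\in\M_\lambda$ and $\nu=e^{-W}dx\in\M_\kappa$ be measures on $\R^d$. There is a unique gradient of a convex function $B=\nabla\Psi$ pushing forward $\mu$ onto $\nu$, called the Brenier mapping. It is a $C^2$-diffeomorphism of $\R^d$, its inverse is the Brenier mapping of $\nu$ onto $\mu$, and
\begin{equation}\label{MA}
\log\det DB=W(B)-V,\qquad \kappa^{-1/2}\,\Id\le DB\le\lambda^{1/2}\,\Id .
\end{equation}
\end{theorem}

\begin{definition}
Let $\mu\in\M_\lambda$ and $\nu\in\M_\kappa$ be measures on $\R^{d_1}\times\dots\times\R^{d_m}$. Denote by $B_k[x_{<k},y_{<k}]$ the Brenier mapping of the conditional law of $x_k$ given $x_{<k}$ under $\mu$ onto the conditional law of $y_k$ given $y_{<k}$ under $\nu$. The \emph{block triangular mapping} of $\mu$ onto $\nu$ is defined inductively by
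$$
T_k(x)=B_k[x_{<k},T_{<k}(x)](x_k).
$$
If all $d_k=1$, we call it \emph{triangular}.
\end{definition}

By construction $T$ is a bijection, and $S=T^{-1}$ is the block triangular mapping of $\nu$ onto $\mu$. We will see in Theorem \ref{lip} that $T$ is continuous. Then $\mu\circ T^{-1}=\nu$ by Fubini's theorem.

The next lemma collects some variants of the Kantorovich inequality.

\begin{lemma}\label{matrix}
Let $M$ be a symmetric matrix with $\Id\le M\le\kappa\cdot\Id$. Let $u$ be a unit vector and $s=\langle Mu,u\rangle$. Then
\begin{itemize}
\item[1)] for every unit vector $w\perp u$
$$
\langle Mu,w\rangle^2\le c_\kappa^2\,\min\Bigl\{s^2,\ \frac{8}{3\sqrt3}\,s^{3/2}\Bigr\};
$$
\item[2)] $|M^{1/2}u|\cdot|M^{-1/2}u|\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\kappa>1$. Since $(\kappa\cdot\Id-M)(M-\Id)\ge0$, we have
$$
|Mu|^2\le(\kappa+1)s-\kappa=K^2s^2-(Ks-\sqrt\kappa)^2 .
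$$
Hence $|Mz||z|\le K\langle Mz,z\rangle$ for all $z$, and $z=M^{-1/2}u$ gives 2). Since $\langle Mu,w\rangle^2\le|Mu|^2-s^2$, we also get the first bound in 1), together with
$$
\langle Mu,w\rangle^2\le(\kappa-s)(s-1)=4c_\kappa^2\,r(s-r),\qquad r=\frac{\kappa-s}{\kappa-1}\in[0,1].
$$
For fixed $r>0$ the function $s\mapsto r(s-r)s^{-3/2}$ is maximal at $s=3r$, where it equals $2\sqrt r/(3\sqrt3)$. This gives the second bound.
\end{proof}

\section{Lipschitz estimates}

We begin with the dependence of one Brenier mapping on the conditioning variable.

\begin{proposition}\label{stab}
Let $\mu=e^{-V}dx\in\M_\lambda$ be a measure on $\R^d$, and let $W\in C^2(\R^l\times\R^d)$ satisfy $\Id\le D^2W\le\kappa\cdot\Id$. For $z_0,z_1\in\R^l$ let $B_i$ be the Brenier mapping of $\mu$ onto the probability measure proportional to $e^{-W(z_i,y)}dy$. Then
$$
\sup_x|B_0(x)-B_1(x)|\le\sqrt2\,\lambda^{1/4}c_\kappa\,|z_0-z_1| .
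$$
If $d=1$, the factor $\sqrt2\,\lambda^{1/4}$ can be omitted.
\end{proposition}

\begin{proof}
Set $W_i=W(z_i,\cdot)$ and $\tau=|z_0-z_1|$. Take $y,y'\in\R^d$ and put $b=y-y'$. If $M$ is the average of $D^2W$ over the segment joining $(z_1,y')$ and $(z_0,y)$, then
$$
\langle\nabla W_0(y)-\nabla W_1(y'),b\rangle=\langle M(z_0-z_1,b),(0,b)\rangle .
$$
By Lemma \ref{matrix} there are numbers $s\in[1,\kappa]$ and $\beta\ge0$, depending on $y$ and $y'$, such that
\begin{equation}\label{mono}
\begin{gathered}
\langle\nabla W_0(y)-\nabla W_1(y'),b\rangle\ge s|b|^2-\beta|b|,\\
\beta^2\le c_\kappa^2\tau^2\min\Bigl\{s^2,\frac{8}{3\sqrt3}s^{3/2}\Bigr\}.
\end{gathered}
\end{equation}

Let $d=1$ and $b>c_\kappa\tau$. By (\ref{mono}) the ratio $e^{-W_0(y+b)}/e^{-W_1(y)}$ decreases in $y$. Hence the law of $B_0-b$ under $\mu$ is stochastically dominated by the law of $B_1$. Both mappings are increasing, so $B_0-b\le B_1$. Letting $b\downarrow c_\kappa\tau$ and interchanging the indices we get the claim.

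For general $d$ consider the function
$$
F(x,x')=-\langle x-x',\,B_0(x)-B_1(x')\rangle .
$$
We will show that
\begin{equation}\label{supF}
F\le\tfrac12c_\kappa^2\tau^2 .
\end{equation}
This is sufficient. Indeed, let $\Delta=B_0(x)-B_1(x)$ and $x'=x+\Delta/(2\sqrt\lambda)$. Since $B_1$ is $\sqrt\lambda$-Lipschitz,
$$
F(x,x')\ge\langle x'-x,\Delta\rangle-\sqrt\lambda\,|x-x'|^2=\frac{|\Delta|^2}{4\sqrt\lambda}.
$$

To prove (\ref{supF}) we need a penalty at infinity. Write $B_0=\nabla\Psi$ with $\min\Psi=0$ and set
$$
\psi=\Psi^2,\qquad Lf=\Tr\bigl((DB_0)^{-1}D^2f\bigr)-\langle\nabla W_0(B_0),\nabla f\rangle .
$$
Then
$$
L\psi=2\Psi\bigl(d-\langle\nabla W_0(B_0),B_0\rangle\bigr)+2\langle(DB_0)^{-1}B_0,B_0\rangle .
$$
By (\ref{MA}), both $\Psi$ and $|B_0|^2$ are comparable with $|x|^2$ for large $|x|$. In addition, $\langle\nabla W_0(y),y\rangle\ge|y|^2-|\nabla W_0(0)||y|$. Hence $L\psi\to-\infty$ at infinity, and $L\psi\le N$ for some finite $N>0$. Furthermore,
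$$
F(x,x')\le C(1+|x|)|x-x'|-\kappa^{-1/2}|x-x'|^2
$$
with some constant $C$. Consequently, for $0<\varepsilon\le1$ the function $F(x,x')-\varepsilon\psi(x)$ attains its maximum. Let $(x,x')$ be a maximum point and set
$$
\begin{gathered}
y=B_0(x),\quad y'=B_1(x'),\quad a=x-x',\quad b=y-y',\\
H_0=DB_0(x),\quad H_1=DB_1(x').
\end{gathered}
$$
The first order conditions are
\begin{equation}\label{first}
H_0a=-b-\varepsilon\nabla\psi(x),\qquad H_1a=-b .
\end{equation}
The second derivative in any direction $(\xi,\xi')$ is nonpositive. Since $B_0$ and $B_1$ are gradients, this reads
\begin{multline}\label{second}
-2\langle\xi-\xi',H_0\xi-H_1\xi'\rangle-\langle\partial_aDB_0(x)\xi,\xi\rangle+\langle\partial_aDB_1(x')\xi',\xi'\rangle\\
\le\varepsilon\langle D^2\psi(x)\xi,\xi\rangle .
\end{multline}
Choose a basis $\xi_1,\dots,\xi_d$ which is orthonormal for the quadratic form $H_0$ and orthogonal for $H_1$. Put $\sigma_j=\langle H_1\xi_j,\xi_j\rangle^{1/2}$ and $\xi_j'=\xi_j/\sigma_j$. Then
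$$
\sum_j\xi_j\otimes\xi_j=H_0^{-1},\qquad\sum_j\xi'_j\otimes\xi'_j=H_1^{-1},
$$
$$
\langle\xi_j-\xi_j',H_0\xi_j-H_1\xi_j'\rangle=(1-\sigma_j^{-1})(1-\sigma_j)\le0 .
$$
Summing (\ref{second}) over these directions we obtain
$$
-\partial_a\log\det DB_0(x)+\partial_a\log\det DB_1(x')\le\varepsilon\Tr\bigl(H_0^{-1}D^2\psi(x)\bigr).
$$
Now differentiate the equations $\log\det DB_i=W_i(B_i)-V+\mathrm{const}$ and insert (\ref{first}). The result is
$$
\langle\nabla W_0(y)-\nabla W_1(y'),b\rangle+\langle\nabla V(x)-\nabla V(x'),a\rangle\le\varepsilon L\psi(x)\le\varepsilon N .
$$
By (\ref{mono}) and the uniform convexity of $V$,
$$
|a|^2\le\beta|b|-s|b|^2+\varepsilon N .
$$
In particular, $|b|$ is bounded uniformly in $\varepsilon$. Therefore
$$
|a|^2|b|^2\le\beta|b|^3-s|b|^4+O(\varepsilon)\le\frac{27\beta^4}{256s^3}+O(\varepsilon)\le\frac{c_\kappa^4\tau^4}{4}+O(\varepsilon).
$$
Since $\psi\ge0$, the maximum of $F-\varepsilon\psi$ does not exceed $|a||b|$. Letting $\varepsilon\to0$ we get (\ref{supF}).
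\end{proof}

\begin{remark}
The function $F$ measures the separation of the graphs of $B_0$ and $B_1$ in the pseudo-Euclidean metric used by Kim, McCann and Warren \cite{KMW}. The computation above can be viewed as a two-point form of the curvature bound for Hessian metrics from \cite{Kol-Hess}. It does not require differentiability of the Brenier mapping in the parameter.
\end{remark}

\begin{theorem}\label{lip}
Let $T$ be the block triangular mapping of $\mu\in\M_\lambda$ onto $\nu\in\M_\kappa$. Set $R=K$ if all blocks are one-dimensional, and $R=(1+2\sqrt\lambda\,c_\kappa^2)^{1/2}$ otherwise. Then
\begin{equation}\label{lip-est}
|T(x+h)-T(x)|\le\sqrt\lambda\sum_{k=1}^mR^{m-k}\bigl(|h_k|+\sqrt2\,\kappa^{1/4}c_\lambda|h_{<k}|\bigr).
\end{equation}
In particular, $T$ and $T^{-1}$ are Lipschitz with constants depending only on $\lambda,\kappa,m$.
\end{theorem}

\begin{proof}
Let $x'=x+h$, $y=T(x)$, $y'=T(x')$ and $r_k=|y_{\le k}-y'_{\le k}|$, $r_0=0$. Consider the mappings $B=B_k[x_{<k},y'_{<k}]$ and $B'=B_k[x'_{<k},y'_{<k}]$. Proposition \ref{stab}, applied to the potential of the projection of $\nu$ onto the first $k$ blocks, gives
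$$
|y_k-B(x_k)|\le\sqrt{R^2-1}\;r_{k-1}.
$$
The Brenier mappings $B^{-1}$ and $(B')^{-1}$ have a common source measure in $\M_\kappa$, and $(B')^{-1}(y'_k)=x'_k$. Applying the same proposition with the roles of $\mu$ and $\nu$ reversed we get
$$
|B^{-1}(y_k')-x_k'|\le\sqrt2\,\kappa^{1/4}c_\lambda|h_{<k}|.
$$
Since $B$ is $\sqrt\lambda$-Lipschitz,
$$
|B(x_k)-y_k'|\le\sqrt\lambda\bigl(|h_k|+\sqrt2\,\kappa^{1/4}c_\lambda|h_{<k}|\bigr)=:b_k .
$$
Thus $r_k^2\le r_{k-1}^2+(\sqrt{R^2-1}\,r_{k-1}+b_k)^2\le(Rr_{k-1}+b_k)^2$, and (\ref{lip-est}) follows by induction.
\end{proof}

\begin{remark}\label{gauss}
For $\mu=\gamma$ one has $\lambda=1$ and $c_\lambda=0$. In the triangular case this gives (\ref{lip-intro}). For arbitrary blocks it gives the same inequality with $n$ replaced by $m$ and $K$ replaced by $\sqrt{2K^2-1}\le K^2$.
\end{remark}

\section{Dimension-free Sobolev estimates}

In this section $\kappa>1$, both measures $\mu=e^{-V}dx$ and $\nu=e^{-W}dx$ belong to $\M_\kappa$, and $T$ is the block triangular mapping of $\mu$ onto $\nu$. By Theorem \ref{caff} the matrices $H_k=D_kT_k$ are symmetric and
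\begin{equation}\label{Hk}
\kappa^{-1/2}\,\Id\le H_k\le\kappa^{1/2}\,\Id .
\end{equation}

We say that a vector field $v=(v_1,\dots,v_m)$ is a \emph{test field} if it is bounded and Lipschitz and every $v_k$ depends only on $x_{\le k}$. For such a field we set
$$
\delta v=\langle\nabla W(T),v\rangle-\sum_k\Tr\bigl(D_kv_k\,H_k^{-1}\bigr),\qquad
\mathcal N(v)=|v|^2+\sum_k\|D_kv_k\|_{HS}^2 .
$$

\begin{lemma}\label{div}
Every test field satisfies
$$
\int\delta v\,d\mu=0,\qquad\int(\delta v)^2\,d\mu\le\kappa\int\mathcal N(v)\,d\mu .
$$
\end{lemma}

\begin{proof}
By Theorem \ref{lip} the mapping $T$ is bi-Lipschitz. Hence $w=v\circ T^{-1}$ is bounded and Lipschitz, and $Dw(T)=Dv\,(DT)^{-1}$ almost everywhere. This matrix is block triangular with diagonal blocks $D_kv_k\,H_k^{-1}$. Consequently,
$$
\delta v=-(\mathrm{div}_\nu w)\circ T,\qquad\mbox{where}\quad\mathrm{div}_\nu w=\mathrm{div}\,w-\langle\nabla W,w\rangle .
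$$
Moreover, by (\ref{Hk}),
$$
\Tr\bigl[(Dw)^2\bigr]\circ T=\sum_k\Tr\bigl[(D_kv_k\,H_k^{-1})^2\bigr]\le\kappa\sum_k\|D_kv_k\|^2_{HS}.
$$
It remains to apply the standard identities
$$
\int\mathrm{div}_\nu w\,d\nu=0,\qquad
\int(\mathrm{div}_\nu w)^2d\nu=\int\Bigl(\langle D^2W\,w,w\rangle+\Tr\bigl[(Dw)^2\bigr]\Bigr)d\nu .
$$
They hold for mollifications of $w$ by integration by parts, and hence for $w$ by dominated convergence.
\end{proof}

Next we compare $T$ with its translate. Fix a unit vector $h$ and $0<t\le1$. Put $\widetilde T(x)=T(x+th)$, $\widetilde H_k(x)=H_k(x+th)$ and
$$
u=\frac{\widetilde T-T}{t},\qquad G_k=D_ku_k=\frac{\widetilde H_k-H_k}{t},\qquad M=\int_0^1D^2W(T+rtu)\,dr .
$$
Then $u$ is a test field, the matrices $G_k$ are symmetric, and $\Id\le M\le\kappa\cdot\Id$. We also set
$$
\rho(x)=e^{V(x)-V(x+th)},\qquad\sigma=(1+\rho)\cdot\mu,\qquad q=\frac{(1-\rho)^2}{t^2\rho},
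$$
$$
\Gamma(v)=\langle Mu,v\rangle+\sum_k\Tr\bigl(D_kv_k\,\widetilde H_k^{-1}G_kH_k^{-1}\bigr).
$$

\begin{lemma}\label{basic}
For every test field $v$ and every $\eta>0$
$$
\int\Gamma(v)\,d\sigma\le\eta\kappa\int\mathcal N(v)\,d\sigma+\frac1{4\eta}\int_{\{v\ne0\}}q\,d\sigma .
$$
\end{lemma}

\begin{proof}
The mapping $\widetilde T$ is the block triangular mapping of $\rho\cdot\mu\in\M_\kappa$ onto $\nu$. Let $\widetilde\delta$ be the corresponding operator. Since $H_k^{-1}-\widetilde H_k^{-1}=t\widetilde H_k^{-1}G_kH_k^{-1}$, we have $t\,\Gamma(v)=\widetilde\delta v-\delta v$. By Lemma \ref{div}, $\int\delta v\,d\mu=\int\widetilde\delta v\,\rho\,d\mu=0$. Hence
$$
\int\Gamma(v)\,d\sigma=\int\frac{1-\rho}{t}\,(\delta v+\widetilde\delta v)\,d\mu .
$$
The integrand on the right vanishes almost everywhere on $\{v=0\}$, because $Dv=0$ almost everywhere on this set. On $\{v\ne0\}$ it does not exceed
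$$
\eta(\delta v)^2+\eta(\widetilde\delta v)^2\rho+\frac{q\,(1+\rho)}{4\eta}.
$$
Now apply the second assertion of Lemma \ref{div} to $T$ and to $\widetilde T$.
\end{proof}

\begin{theorem}\label{sob}
Let $T$ be the block triangular mapping of $\mu\in\M_\kappa$ onto $\nu\in\M_\kappa$, and let
$$
1\le p<\frac{2K}{K-1}=\frac{2(\kappa+1)}{(\sqrt\kappa-1)^2}.
$$
Then there is a constant $C(p,\kappa)$, independent of $m,d_1,\dots,d_m$, such that
$$
\int|\partial_hT|^p\,d\mu\le C(p,\kappa)\,|h|^p\qquad\mbox{for all }h\in\R^n .
$$
\end{theorem}

\begin{proof}
It suffices to consider $|h|=1$ and $p=2+2\alpha$ with $\alpha>0$. The assumption on $p$ then means that
\begin{equation}\label{alpha}
\alpha(K-1)<1 .
\end{equation}
Below $C$ denotes constants depending only on $p$ and $\kappa$. Set
$$
a_k=|u_k|^2,\qquad A_0=0,\qquad A_k=a_1+\dots+a_k,\qquad A=A_m=|u|^2 .
$$

{\it Step 1. The test fields.} Fix a smooth nondecreasing function $\chi$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $s>0$ put
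$$
f_k^s=\int_0^1\chi\Bigl(\frac{A_{k-1}+ra_k}{s}\Bigr)dr,\qquad
g_k^s=\int_0^1\frac{ra_k}{s}\,\chi'\Bigl(\frac{A_{k-1}+ra_k}{s}\Bigr)dr ,
$$
and $v_k^s=f_k^s\,u_k$. Then $v^s$ is a test field. Let $\theta_k=u_k/|u_k|$, or any unit vector if $u_k=0$. Since $A_{k-1}$ does not depend on $x_k$,
\begin{equation}\label{Dv}
D_kv_k^s=\bigl(f_k^s\,\Id+2g_k^s\,\theta_k\otimes\theta_k\bigr)G_k .
\end{equation}
The functions $f_k^s$ and $g_k^s$ are nonnegative and vanish when $A_k\le s$. In addition, $f_k^s\le1$ and $g_k^s\le\sup_\tau\tau\chi'(\tau)$. Hence
\begin{equation}\label{Nv}
\mathcal N(v^s)\le A\,1_{\{A>s\}}+C\sum_k\|G_k\|_{HS}^2\,1_{\{A_k>s\}},\qquad\{v^s\ne0\}\subset\{A>s\}.
\end{equation}

We will integrate in $s$ against the multiple $\omega$ of the measure $s^{\alpha-1}ds$ on $(0,\infty)$ for which
$\int\chi(\tau/s)\,\omega(ds)=\tau^\alpha$, $\tau\ge0$.
Then $\int s^{-1}\chi'(\tau/s)\,\omega(ds)=\alpha\tau^{\alpha-1}$ for $\tau>0$. So the integrals $f_k=\int f^s_k\,\omega(ds)$ and $g_k=\int g^s_k\,\omega(ds)$ satisfy
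\begin{equation}\label{fg}
f_k=\int_0^1(A_{k-1}+ra_k)^\alpha dr\ge\frac{A_k^\alpha}{1+\alpha},\qquad g_k\le\alpha f_k .
\end{equation}

{\it Step 2. The terms without derivatives.} Let $v=\int v^s\omega(ds)$, that is, $v_k=f_ku_k$. The number $f_k$ is the mean value of $\tau^\alpha$ over $[A_{k-1},A_k]$. Therefore
$$
\langle u,v\rangle=\int_0^A\tau^\alpha d\tau=\frac{A^{1+\alpha}}{1+\alpha},\qquad
|v|^2\le\int_0^A\tau^{2\alpha}d\tau=\frac{A^{1+2\alpha}}{1+2\alpha}.
$$
This means that
$$
v=\frac{A^\alpha}{1+\alpha}(u+w),\qquad w\perp u,\qquad|w|\le\frac{\alpha}{\sqrt{1+2\alpha}}\,|u| .
$$
By Lemma \ref{matrix},
$$
\langle Mu,v\rangle\ge\Bigl(1-\frac{c_\kappa\alpha}{\sqrt{1+2\alpha}}\Bigr)\frac{A^\alpha}{1+\alpha}\,\langle Mu,u\rangle .
$$
The first factor is positive. Indeed, $c_\kappa^2\alpha^2<1+2\alpha$ is equivalent to $K\alpha<1+\alpha$, which is (\ref{alpha}). Since $\langle Mu,u\rangle\ge A$, we get
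\begin{equation}\label{zero}
\langle Mu,v\rangle\ge C^{-1}A^{1+\alpha}.
\end{equation}

{\it Step 3. The terms with derivatives.} The matrix
$$
N_k=H_k^{-1/2}G_k\widetilde H_k^{-1}G_kH_k^{-1/2}
$$
is symmetric and nonnegative, and $\Tr N_k\ge\kappa^{-1}\|G_k\|^2_{HS}$ by (\ref{Hk}). By (\ref{Dv}),
$$
\Tr\bigl(D_kv^s_k\,\widetilde H_k^{-1}G_kH_k^{-1}\bigr)=f_k^s\Tr N_k+2g_k^s\langle N_k\xi,\zeta\rangle,
$$
where $\xi=H_k^{-1/2}\theta_k$ and $\zeta=H_k^{1/2}\theta_k$. We have $\langle\xi,\zeta\rangle=1$, and Lemma \ref{matrix}, applied to $\sqrt\kappa H_k$, gives $|\xi||\zeta|\le K$. Hence
$$
\xi\otimes\zeta+\zeta\otimes\xi\ge\bigl(\langle\xi,\zeta\rangle-|\xi||\zeta|\bigr)\Id\ge-(K-1)\,\Id ,
$$
and so $2\langle N_k\xi,\zeta\rangle\ge-(K-1)\Tr N_k$. Integrating in $s$ and using (\ref{alpha}) and (\ref{fg}) we obtain
\begin{equation}\label{one}
\int\Tr\bigl(D_kv^s_k\,\widetilde H_k^{-1}G_kH_k^{-1}\bigr)\,\omega(ds)\ge\frac{1-\alpha(K-1)}{\kappa(1+\alpha)}\,A_k^\alpha\|G_k\|^2_{HS}.
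\end{equation}

{\it Step 4. Conclusion.} Let $\mathcal E=A^{1+\alpha}+\sum_kA_k^\alpha\|G_k\|_{HS}^2$. By (\ref{zero}), (\ref{one}) and (\ref{Nv}),
$$
\int\Gamma(v^s)\,\omega(ds)\ge C^{-1}\mathcal E,\quad
\int\mathcal N(v^s)\,\omega(ds)\le C\mathcal E,\quad
\omega\{s:v^s\ne0\}\le CA^\alpha .
$$
Apply Lemma \ref{basic} to $v^s$ and integrate in $s$. For fixed $t$ the functions $\Gamma(v^s)$ are uniformly bounded and vanish for large $s$, so Fubini's theorem applies. We get
$$
\int\mathcal E\,d\sigma\le C\eta\int\mathcal E\,d\sigma+\frac C\eta\int qA^\alpha\,d\sigma .
$$
The function $\mathcal E$ is bounded, so for small $\eta$ the first term on the right can be absorbed. Thus $\int A^{1+\alpha}d\sigma\le C\int qA^\alpha d\sigma$, and by H\"older's inequality
$$
\int\Bigl|\frac{T(x+th)-T(x)}{t}\Bigr|^p\mu(dx)\le\int A^{1+\alpha}d\sigma\le C\int q^{p/2}(1+\rho)\,d\mu .
$$
As $t\to0$, we have $\rho\to1$ and $q\to(\partial_hV)^2$. Both functions are dominated by $e^{N(1+|x|)}$ for some $N$ independent of $t$, and $\mu$ has Gaussian tails. Fatou's lemma and dominated convergence give
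$$
\int|\partial_hT|^pd\mu\le C\int|\partial_hV|^pd\mu .
$$
Finally, integration by parts yields
$$
\int|\partial_hV|^pd\mu=(p-1)\int|\partial_hV|^{p-2}\,\partial_h^2V\,d\mu\le(p-1)\kappa\Bigl(\int|\partial_hV|^pd\mu\Bigr)^{1-2/p}.
$$
Hence $\|\partial_hV\|_{L^p(\mu)}\le\sqrt{(p-1)\kappa}$, and the theorem follows.
\end{proof}

\section{Sharpness of the estimates}

From now on $\kappa>1$, $\mu=\gamma$ and all blocks are one-dimensional. We denote by $T$ the triangular mapping of $\gamma$ onto $\nu=e^{-W}dy$, and by $S$ its inverse. If $Y$ is a random vector with law $\nu$, then
\begin{equation}\label{Sk}
\Phi(S_k(y))=\mathbb P\bigl(Y_k\le y_k\,|\,Y_{<k}=y_{<k}\bigr).
\end{equation}
In particular, $S$ and $T$ are continuously differentiable.

The examples below extend to blocks of any sizes. One only has to multiply $\nu$ by standard Gaussian measures in the remaining $d_k-1$ coordinates of every block, since the Brenier mapping between product measures acts on each factor separately.

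\subsection{The Lipschitz constant}

For a Gaussian measure $\nu$ the $k$-th row of $DS$ equals $M_ke_k/\sqrt{\langle M_ke_k,e_k\rangle}$, where $M_k$ is the inverse covariance matrix of $Y_{\le k}$. These matrices are Schur complements of one another. We show that for general $\nu\in\M_\kappa$ they can be prescribed independently.

\begin{lemma}\label{rows}
For $1\le k\le n$ let $M_k$ be a symmetric $k\times k$ matrix with $\Id\le M_k\le\kappa\cdot\Id$. Then for every $\varepsilon>0$ there is a measure $\nu\in\M_\kappa$ on $\R^n$ such that for all $k$
\begin{equation}\label{row}
\Bigl|\nabla S_k(0)-\frac{M_ke_k}{\sqrt{\langle M_ke_k,e_k\rangle}}\Bigr|<\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the spectra of all $M_k$ lie in the open interval $(1,\kappa)$. Potentials are considered up to additive constants. Call $W\in C^2(\R^n)$ admissible if the spectra of all matrices $D^2W(y)$ lie in one compact subinterval of $(1,\kappa)$.

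By (\ref{Sk}),
$$
1-\Phi(S_k(y))=\frac{\int_0^\infty\int e^{-W(y_{<k},\,y_k+t,\,z)}dz\,dt}{\int_{-\infty}^\infty\int e^{-W(y_{<k},\,y_k+t,\,z)}dz\,dt}.
$$
Let $\Lambda=\varphi/(1-\Phi)$, and let $\nabla_{\le k}$ be the gradient in the first $k$ variables. Logarithmic differentiation gives
\begin{multline}\label{gradS}
\Lambda(S_k(0))\,\nabla S_k(0)=\E\bigl(\nabla_{\le k}W(Y)\,|\,Y_{<k}=0,\ Y_k\ge0\bigr)\\
-\E\bigl(\nabla_{\le k}W(Y)\,|\,Y_{<k}=0\bigr).
\end{multline}

We argue by downward induction on $k$. Suppose that an admissible $W$ satisfies (\ref{row}) for all indices $j>k$; for $k=n$ any admissible $W$ will do. We modify $W$ twice.

First we make it quadratic at infinity. Let $\chi$ be the function from the proof of Theorem \ref{sob}. For large $R$ put
$$
Q(y)=\frac12\langle M_ky_{\le k},y_{\le k}\rangle+\frac{\kappa+1}{4}\sum_{j>k}y_j^2,\qquad
\chi_R(y)=\chi\Bigl(\frac{\log|y|}{\log R}\Bigr),
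$$
and $W_R=(1-\chi_R)W+\chi_RQ$. The derivatives of $\chi_R$ are supported in $\{R\le|y|\le R^2\}$, and
$$
|y||\nabla\chi_R|+|y|^2\|D^2\chi_R\|=O(1/\log R).
$$
On this set $W-Q=O(|y|^2)$ and $\nabla(W-Q)=O(|y|)$. Hence, uniformly in $y$,
$$
D^2W_R=(1-\chi_R)D^2W+\chi_RD^2Q+O(1/\log R).
$$
So $W_R$ is admissible for large $R$. It coincides with $W$ for $|y|\le R$, and therefore
$$
W_R(y)\ge W(0)-|\nabla W(0)||y|+|y|^2/2,\qquad|\nabla W_R(y)|\le|\nabla W(0)|+\kappa|y| .
$$
By (\ref{gradS}) and dominated convergence, the vectors $\nabla S_j(0)$ corresponding to $W_R$ converge to those corresponding to $W$. Fix $R$ so large that (\ref{row}) still holds for all $j>k$.

Next we replace $W_R$ by $W_R+Ly_k$ and let $L\to+\infty$. This changes neither the Hessian nor the functions $S_j$ with $j>k$. Set $s=\langle M_ke_k,e_k\rangle$. The function $W_R-Q$ has compact support. Hence the conditional density of $Y_k$ given $Y_{<k}=0$ lies between two positive multiples, independent of $L$, of the normal density with mean $-L/s$ and variance $1/s$. Under this conditional law
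$$
\E Y_k=-\frac Ls+O(1),\qquad\E(Y_k\,|\,Y_k\ge0)=O(1),\qquad-\log\mathbb P(Y_k\ge0)\sim\frac{L^2}{2s}.
$$
The last relation implies $\Lambda(S_k(0))\sim S_k(0)\sim L/\sqrt s$. On $\{Y_{<k}=0\}$ the gradient $\nabla_{\le k}$ of the new potential equals $Y_kM_ke_k+Le_k+O(1)$. So the right-hand side of (\ref{gradS}) is $\frac LsM_ke_k+O(1)$, and $\nabla S_k(0)\to M_ke_k/\sqrt s$. For large $L$ this completes the induction step.
\end{proof}

\begin{theorem}\label{sharp}
For every $\kappa>1$ and $1\le j\le n$ the triangular mappings of $\gamma$ onto the measures $\nu\in\M_\kappa$ on $\R^n$ satisfy
$$
\sup_{\nu\in\M_\kappa}\ \sup_x|\partial_{x_j}T(x)|=K^{n-j}.
$$
\end{theorem}

\begin{proof}
The upper bound is (\ref{lip-intro}). For the lower bound we may take $j=1$, since the first $j-1$ coordinates can be chosen standard Gaussian and independent of the others.

Define $\xi\in\R^n$ by $\xi_1=1$ and $\xi_k=c_\kappa|\xi_{<k}|$, so that $|\xi|=K^{n-1}$. Let $M_1=1$. For $k\ge2$ let $M_k$ act on the plane with orthonormal basis $\xi_{<k}/|\xi_{<k}|$, $e_k$ by the matrix
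\begin{equation}\label{block}
\begin{pmatrix}\kappa+1-s&-c_\kappa s\\-c_\kappa s&s\end{pmatrix},\qquad s=\frac{2\kappa}{\kappa+1},
\end{equation}
and as the identity on the orthogonal complement. The matrix (\ref{block}) has trace $\kappa+1$ and determinant $(\kappa+1)s-K^2s^2=\kappa$. So its eigenvalues are $1$ and $\kappa$. Moreover, $\langle M_ke_k,\xi_{\le k}\rangle=0$ for $k\ge2$.

Let $J$ be the lower triangular matrix with rows $M_ke_k/\sqrt{\langle M_ke_k,e_k\rangle}$. It is invertible and $J\xi=e_1$. By Lemma \ref{rows} we can make $DS(0)$ arbitrarily close to $J$. Then $\partial_{x_1}T(S(0))=DS(0)^{-1}e_1$ is arbitrarily close to $\xi$.
\end{proof}

\begin{remark}
a) Taking $n=2$ and $\kappa\to\infty$ we see that Caffarelli's assumption $D^2W\ge\Id$ alone gives no Lipschitz bound, even in the plane.

b) For $m$ blocks of arbitrary sizes the corresponding supremum of $\|D_1T\|$ lies between $K^{m-1}$ and $K^{2(m-1)}$, by Remark \ref{gauss}.

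c) The inverse mapping behaves much better. By Proposition \ref{stab} and (\ref{MA}),
$$
|S_k(y)-S_k(y')|\le\sqrt\kappa\,\bigl(|y_k-y_k'|+c_\kappa|y_{<k}-y'_{<k}|\bigr).
$$
So the Lipschitz constant of $S$ is at most $\sqrt\kappa\,(1+c_\kappa\sqrt{n-1})$. Using (\ref{block}) in the planes spanned by $e_1,e_k$, one sees from Lemma \ref{rows} that its supremum over $\M_\kappa$ is at least $c_\kappa\sqrt{n-1}$.
\end{remark}

\subsection{The integrability exponent}

In the previous example the derivative is large far in the tails of the measure. We now obtain a slower exponential growth on a set of measure at least $e^{-n}$. We use \v Sid\'ak's inequality \cite{Si}: for any linear functionals $l_i$ one has
$$
\gamma\Bigl(\bigcap_i\{|l_i|<1\}\Bigr)\ge\prod_i\gamma(|l_i|<1).
$$

\begin{theorem}\label{example}
There is a universal constant $C_0$ with the following property. Let $\kappa>1$ and $\vartheta=\frac{K-1}{C_0K}$. Then for every $n$ there is a measure $\nu_n\in\M_\kappa$ on $\R^n$ whose triangular mapping satisfies
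\begin{equation}\label{tail}
\gamma\Bigl(|\partial_{x_1}T|\ge\tfrac12e^{\vartheta(n-1)}\Bigr)\ge e^{-n}.
\end{equation}
In particular, $\int|\partial_{x_1}T|^pd\gamma$ grows exponentially in $n$ if $p>C_0K/(K-1)$.
\end{theorem}

\begin{proof}
Fix a smooth function $a:\R\to[0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Fix also a smooth odd function $g$ supported in $\{3\le|t|\le4\}$, with $|g|\le1$ and $g_0=\int_0^\infty g\varphi\,dt>0$. Let $0<\varepsilon\le1/2$ and $\beta=\varepsilon g_0$. Define
$$
\zeta_1=1,\qquad\zeta_k=\beta|\zeta_{<k}|,\qquad l_k(y)=\frac{\langle\zeta_{<k},y_{<k}\rangle}{|\zeta_{<k}|},\qquad 2\le k\le n .
$$
Then $|\zeta|^2=(1+\beta^2)^{n-1}$. Consider the measure
$$
\nu=(1+\varepsilon F)\cdot\gamma,\qquad F(y)=\sum_{k=2}^ng(y_k)\,\sin l_k(y)\,\prod_{j<k}a(y_j).
$$
The terms of this sum have pairwise disjoint supports, so $|F|\le1$. Since $g$ is odd, $\nu$ is a probability measure.

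We check that $|\nabla F|$ and $\|D^2F\|$ are bounded by a universal constant. Because the supports are disjoint and $|\nabla l_k|=1$, it suffices to do this for a product $P=\prod_ja_j$, where $a_j=a(y_j)$. Since $1-a\ge0$, Taylor's formula gives $(a')^2\le N(1-a)$ with $N=2\sup|a''|$. Hence
$$
|\nabla P|^2\le N\sum_j(1-a_j)\prod_{i\ne j}a_i\le N,
$$
$$
\sum_{i<j}(\partial_{y_iy_j}P)^2\le N^2\sum_{i<j}(1-a_i)(1-a_j)\prod_{r\ne i,j}a_r\le N^2 .
$$
Here the two sums are the probabilities of exactly one and exactly two failures in independent trials with success probabilities $a_j$. The diagonal entries of $D^2P$ are bounded by $N$. Thus $\|D^2P\|\le3N$. It follows that the potential $W$ of $\nu$ satisfies
\begin{equation}\label{close}
\|D^2W-\Id\|\le C_1\varepsilon
\end{equation}
with a universal $C_1\ge1$.

Next we compute the mapping $S$ given by (\ref{Sk}) on the cube $(-1,1)^n$. The projection of $\nu$ onto the first $k$ coordinates is obtained by deleting the terms of $F$ with index larger than $k$. So $S_1(y)=y_1$. For $k\ge2$ and $y_{<k}\in(-1,1)^{k-1}$, the conditional density of $Y_k$ is $\bigl(1+\varepsilon g(t)\sin l_k(y)\bigr)\varphi(t)$. Therefore, on the cube,
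$$
\Phi(S_k(y))=\Phi(y_k)-\beta\sin l_k(y).
$$
Let $T=S^{-1}$. The vector $\xi=\partial_{x_1}T(S(y))$ solves $DS(y)\xi=e_1$, that is,
$$
\xi_1=1,\qquad\xi_k=\beta\,\frac{\cos l_k(y)}{\varphi(y_k)}\,l_k(\xi).
$$
Let $\Omega$ be the set of points of the cube where all $|l_k(y)|<1$. On $\Omega$ the fraction above is at least $\sqrt{2\pi}\cos1>1$. The coefficients of $l_k$ are nonnegative and $\beta\,l_k(\zeta)=\zeta_k$. By induction we get $\xi_k\ge\zeta_k$ for all $k$. Thus
$$
|\partial_{x_1}T|\ge(1+\beta^2)^{(n-1)/2}\qquad\mbox{on }S(\Omega).
$$
Since $F=0$ on the cube, \v Sid\'ak's inequality gives
$$
\gamma(S(\Omega))=\nu(\Omega)=\gamma(\Omega)\ge(2\Phi(1)-1)^{2n}\ge e^{-n}.
$$

Finally, take $\varepsilon=\min\{\kappa-1,1\}/(3C_1)$, so that $\frac{1+C_1\varepsilon}{1-C_1\varepsilon}\le\kappa$. Let $\nu_n$ be the image of $\nu$ under multiplication by $r=\sqrt{1-C_1\varepsilon}\ge1/2$. By (\ref{close}) it belongs to $\M_\kappa$, and its triangular mapping is $rT$. It remains to note that $\log(1+\beta^2)\ge\beta^2/2$ and
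$$
\min\{\kappa-1,1\}^2\ge\frac{(\sqrt\kappa-1)^2}{\kappa+1}=\frac{K-1}{K}.
$$
This gives (\ref{tail}) with $C_0=36C_1^2/g_0^2$.
\end{proof}

The operator norm of $DT$ is not dimension-free even at typical points.

\begin{corollary}\label{typical}
For every $\kappa>1$ there are measures in $\M_\kappa$ on $\R^n$ such that
$$
\gamma\bigl(\|DT\|\ge n^{\vartheta/4}\bigr)\to1\qquad\mbox{as }n\to\infty .
$$
\end{corollary}

\begin{proof}
Let $\pi_l$ be the product of $\lceil le^l\rceil$ copies of $\nu_l$. Its triangular mapping acts on each factor separately. By (\ref{tail}) and independence,
\begin{equation}\label{copies}
\gamma\Bigl(\max_j|\partial_{x_j}T|<\tfrac12e^{\vartheta(l-1)}\Bigr)\le(1-e^{-l})^{le^l}\le e^{-l}.
\end{equation}
The dimension of $\pi_l$ is at most $e^{3l}$. Take $l=\lfloor\frac13\log n\rfloor$ and multiply $\pi_l$ by the standard Gaussian measure in the remaining coordinates.
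\end{proof}

\begin{remark}
a) The typical growth cannot be faster than polynomial, since by Theorem \ref{sob} one has $\int\|DT\|_{HS}^2\,d\gamma\le C(2,\kappa)\,n$.

b) The logarithm of the density $1+\varepsilon F$ is bounded and Lipschitz, with both constants of order $\varepsilon$. So the dimension-free bound for Brenier mappings onto log-Lipschitz perturbations of $\gamma$, proved by Gw\'o\'zd\'z \cite{Gw}, has no triangular analogue either.

c) Let $p_*(\kappa)$ be the supremum of the exponents for which the conclusion of Theorem \ref{sob} holds. We have shown that
$$
\frac{2K}{K-1}\le p_*(\kappa)\le\frac{C_0K}{K-1}.
$$
We do not know whether $p_*(\kappa)\to2$ as $\kappa\to\infty$.
\end{remark}

\section{The infinite-dimensional case}

Let $\gamma$ be the countable product of standard Gaussian measures. Let $\nu$ be a probability measure on $\R^\infty$ whose projection onto the first $n$ coordinates belongs to $\M_\kappa$ for every $n$. The triangular mappings of these projections are consistent and define a mapping $T$ of $\gamma$ onto $\nu$. Each component $T_k$ is a $C^1$-function of $k$ variables. Hence the matrix $DT(x)$ and the sequences $\partial_hT(x)=DT(x)h$ are defined at every point.

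\begin{theorem}
Let $\kappa>1$.
\begin{itemize}
\item[1)] For every such $\nu$, every $h\in l^2$ and $1\le p<2K/(K-1)$ one has
$$
\int|\partial_hT|_{l^2}^p\,d\gamma\le C(p,\kappa)\,|h|_{l^2}^p .
$$
\item[2)] There is such a measure $\nu$ for which, at $\gamma$-almost every $x$, the matrix $DT(x)$ does not define a bounded operator on $l^2$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{sob}, applied to the first $n$ components, and monotone convergence. For the second one take $\nu=\prod_{l\ge2}\pi_l$, with $\pi_l$ from the proof of Corollary \ref{typical}. By (\ref{copies}) and the Borel--Cantelli lemma, $\sup_j|\partial_{x_j}T(x)|_{l^2}=\infty$ for $\gamma$-almost all $x$.
\end{proof}

\end{document}
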